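# A Short Proof and a Correction of the Larson–Sweedler Theorem for Weak Hopf Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vecsernyés stated that a finite dimensional weak bialgebra is a weak Hopf algebra iff it has a non-degenerate left integral. We give a short proof of the "if" part in full generality. The "only if" part is false, as Iovanov and Kadison showed, and we verify an explicit counterexample. We prove two corrected equivalences without using Hopf modules. A non-degenerate left integral exists iff the weak bialgebra is a weak Hopf algebra and a Frobenius algebra. An antipode exists iff the left integrals are jointly non-degenerate.

## 0. Introduction

Weak bialgebras (WBA) and weak Hopf algebras (WHA) [2] differ from their classical counterparts in that the coproduct need not preserve the unit and the counit need not be multiplicative. Larson and Sweedler [7] characterized Hopf algebras among finite dimensional bialgebras by the existence of a non-degenerate left integral. The main theorem of Vecsernyés [11, Theorem 4.1] asserts the same for WHAs among finite dimensional WBAs over a field.

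**That equivalence cannot be proved as stated, because one of its implications is false.** Iovanov and Kadison [4] constructed WHAs that are not Frobenius algebras, and these have no non-degenerate integral. We prove the true implication at full strength and determine what survives of the other. For a finite dimensional WBA $A$ over any field, our results are:

1. If $A$ has a non-degenerate left integral, then $A$ is a WHA and a Frobenius algebra (Theorem 2.1).
2. The converse of 1 holds (Theorem 3.3). The Frobenius condition cannot be dropped (Appendix A), but it is automatic if all simple components of $A^L$ have the same matrix size (Corollary 3.4).
3. With no further hypothesis, $A$ is a WHA iff its left integrals are jointly non-degenerate (Theorem 4.2).

The proof of Result 1 in [11] constructs three auxiliary integrals and their normalizations, inverts the prospective antipode, and shows that two formulas for it agree. Böhm [1] extended the result to bialgebroids. We keep the two formulas, which go back to [7], but neither compare them nor show that their ingredients are integrals. One gives a right and the other a left convolution inverse of the identity, and that is enough. The one substantial computation, (2.3), is a shortened form of [11, (4.5)].

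For the converse, [11] passes through the module category, the semisimplicity of the unit module and a structure theorem for multiple weak Hopf modules. We use two dual basis computations and a description of the endomorphisms of the space of integrals. The dual basis formula is taken from [2]; for Hopf algebras this way of avoiding Hopf modules appears in [10, 6].

When $A$ is already known to be a WHA, the equivalences of Result 2 are due to Böhm, Nill and Szlachányi [2, Theorem 3.16], and our last step is their comparison of dimensions. Corollary 3.4 was proved in [4] for algebraically closed fields. Kahng and Van Daele [5] obtained an antipode from faithful families of both left and right integrals. Result 3 needs only left integrals. It rests on the fact that a one-sided antipode is automatically two-sided, which we have not seen stated for WBAs.

Section 1 lists the elementary facts we use. Sections 2, 3 and 4 prove Results 1, 2 and 3, and Results 1 and 2 do not depend on Section 4. Appendix A contains the counterexample and locates the error in [11].

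## 1. Preliminaries

All spaces are finite dimensional over a field $k$.

### 1.1 The axioms

A *weak bialgebra* is an algebra and coalgebra $A$ with multiplicative coproduct $\Delta(a)=a^{(1)}\otimes a^{(2)}$ such that

$$\varepsilon(abc)=\varepsilon(ab^{(1)})\varepsilon(b^{(2)}c)=\varepsilon(ab^{(2)})\varepsilon(b^{(1)}c),\tag{1.1}$$

$$(\Delta\otimes\mathrm{id})\Delta(1)=(\Delta(1)\otimes1)(1\otimes\Delta(1))=(1\otimes\Delta(1))(\Delta(1)\otimes1).\tag{1.2}$$

Put $\Pi^L(a)=\varepsilon(1^{(1)}a)1^{(2)}$ and $\Pi^R(a)=1^{(1)}\varepsilon(a1^{(2)})$, and let $(F*G)(a)=F(a^{(1)})G(a^{(2)})$ denote convolution. A WBA is a *weak Hopf algebra* if it has an *antipode*, that is a linear map $S\colon A\to A$ with

$$\mathrm{id}*S=\Pi^L,\qquad S*\mathrm{id}=\Pi^R,\qquad S*\mathrm{id}*S=S.\tag{1.3}$$

For $\varphi$ in the dual space $\hat A$ we write $\varphi\rightharpoonup a=a^{(1)}\varphi(a^{(2)})$ and $a\leftharpoonup\varphi=\varphi(a^{(1)})a^{(2)}$. The *left integrals* form the right ideal

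$$I^L=\{l\in A\mid al=\Pi^L(a)l\ \text{ for all }a\in A\}.$$

An integral $l$ is *non-degenerate* if $\varphi\mapsto\varphi\rightharpoonup l$ is bijective, or equivalently if the transposed map $\varphi\mapsto l\leftharpoonup\varphi$ is. The left integrals are *jointly non-degenerate* if the span $\hat A\rightharpoonup I^L$ is all of $A$. The algebra $A$ is *Frobenius* if the form $(a,b)\mapsto\varphi(ab)$ is non-degenerate for some $\varphi\in\hat A$.

### 1.2 Properties of WBAs

We take the following from [2, Section 2.2]. The maps $\Pi^L,\Pi^R$ are projections onto commuting unital subalgebras $A^L,A^R$, and $\Delta(1)\in A^R\otimes A^L$. Hence $A^R=\hat A\rightharpoonup1$, $A^L=1\leftharpoonup\hat A$, and $\dim A^L=\dim A^R$. For $a,b\in A$, $x,x'\in A^L$ and $y,y'\in A^R$,

$$\Delta(xax')=xa^{(1)}x'\otimes a^{(2)},\qquad \Delta(yay')=a^{(1)}\otimes ya^{(2)}y',\tag{1.4}$$

$$\varepsilon(ab)=\varepsilon(a\Pi^L(b)),\qquad\Pi^L(xa)=x\Pi^L(a),\qquad\Pi^R(ay)=\Pi^R(a)y,\tag{1.5}$$

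$$a^{(1)}\otimes\Pi^L(a^{(2)})=1^{(1)}a\otimes1^{(2)},\qquad\Pi^R(a^{(1)})\otimes a^{(2)}=1^{(1)}\otimes a1^{(2)}.\tag{1.6}$$

We also need

$$\Pi^L(a^{(1)})\otimes a^{(2)}=\Pi^L(1^{(1)})\otimes1^{(2)}a,\qquad a^{(1)}\otimes\Pi^R(a^{(2)})=a1^{(1)}\otimes\Pi^R(1^{(2)}).\tag{1.7}$$

The second identity holds because, by (1.1), every $c\in A$ satisfies

$$a^{(1)}\varepsilon(a^{(2)}c)=a^{(1)}1^{(1)}\varepsilon(a^{(2)}1^{(2)})\varepsilon(1^{(3)}c)=a1^{(1)}\varepsilon(1^{(2)}c).$$

The first is its mirror image. Directly from the definitions, $\Pi^L*\mathrm{id}=\mathrm{id}=\mathrm{id}*\Pi^R$.

**Lemma 1.1.** *If $\mathrm{id}*T=\Pi^L$ and $T'*\mathrm{id}=\Pi^R$, then $S=T'*\mathrm{id}*T$ is an antipode.*

*Proof.* We have $S=\Pi^R*T=T'*\Pi^L$. Therefore $\mathrm{id}*S=\mathrm{id}*T=\Pi^L$ and $S*\mathrm{id}=T'*\mathrm{id}=\Pi^R$. Finally, $S*\mathrm{id}*S=T'*\mathrm{id}*S=T'*\Pi^L=S$. ∎

Sections 3 and 4 use the separability of $A^R$ [8, 9], which is quickly recalled. Let $\sigma\colon A^R\to A^L$ be the restriction of $\Pi^L$. By (1.4) and (1.5), the first identity in (1.6) for $a=y\in A^R$ reads

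$$1^{(1)}y\otimes1^{(2)}=1^{(1)}\otimes1^{(2)}\sigma(y).\tag{1.8}$$

Thus $\sigma$ is injective and antimultiplicative, so it is an anti-isomorphism. Since $\sigma(1^{(1)})1^{(2)}=1$, the element $\sigma^{-1}(1^{(2)})\otimes1^{(1)}$ is a separability idempotent for $A^R$.

### 1.3 Properties of WHAs

The antipode of a WHA is a bijective algebra anti-homomorphism with $\Pi^L\circ S=S\circ\Pi^R$, and it agrees with $\Pi^R$ on $A^L$ [2, Lemma 2.9, Theorem 2.10]. No result about integrals will be quoted.

## 2. From a non-degenerate left integral to the antipode

Here we prove the valid implication of [11, Theorem 4.1].

**Theorem 2.1.** *A WBA $A$ with a non-degenerate left integral $l$ is a WHA and a Frobenius algebra.*

*Proof.* Choose $\lambda,\rho\in\hat A$ with $\lambda\rightharpoonup l=1=l\leftharpoonup\rho$, and put $T(a)=l^{(1)}\lambda(al^{(2)})$. By (1.4),

$$a^{(1)}T(a^{(2)})=\lambda\rightharpoonup(al)=\lambda\rightharpoonup(\Pi^L(a)l)=\Pi^L(a).\tag{2.1}$$

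Every $a\in A$ has the form $\varphi\rightharpoonup l$, so $a\leftharpoonup\rho=\varphi\rightharpoonup1\in A^R$. By (1.7),

$$a\leftharpoonup\rho=\Pi^R(a\leftharpoonup\rho)=\rho(a1^{(1)})\,\Pi^R(1^{(2)}).\tag{2.2}$$

As $l$ is a left integral, (1.7) and (1.6) give $b^{(1)}l\otimes b^{(2)}=1^{(1)}l\otimes1^{(2)}b=l^{(1)}\otimes\Pi^L(l^{(2)})b$ for $b\in A$. Using (2.1), then (1.6), then this identity, we get

$$\big((bl^{(1)})\leftharpoonup\rho\big)T(l^{(2)})=\rho(b^{(1)}l^{(1)})\,b^{(2)}\Pi^L(l^{(2)})=\rho(b^{(1)}l)\,b^{(2)}=\Pi^L(l\leftharpoonup\rho)\,b=b.\tag{2.3}$$

If $\rho(bA)=0$, the left side vanishes by (2.2), so $b=0$. Hence $A$ is Frobenius, and there is an $r\in A$ with $\rho(ra)=\varepsilon(a)$ for all $a$.

Put $T'(a)=\rho(r^{(1)}a)r^{(2)}$. By (2.2) and (1.7),

$$T'(a^{(1)})a^{(2)}=(ra)\leftharpoonup\rho=\varepsilon(a1^{(1)})\,\Pi^R(1^{(2)})=\Pi^R(a).$$

Lemma 1.1 now provides the antipode. ∎

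## 3. From the antipode to left integrals

We first show that a WHA always has enough left integrals, and then decide when a single one suffices.

**Lemma 3.1.** *In a WHA, $\hat A\rightharpoonup I^L=A$.*

*Proof.* Let $\{b_i\}\subset A$ and $\{\beta_i\}\subset\hat A$ be dual bases, and put

$$P(a)=\sum_i(b_ia)^{(1)}\,\beta_i\big(S^2((b_ia)^{(2)})\big).$$

For $c,u\in A$ we have $S(c^{(2)})S^2(c^{(1)})=S(\Pi^R(c))$. Hence (1.7) and $\Pi^R|_{A^L}=S|_{A^L}$ give

$$c^{(1)}u^{(1)}\otimes S(c^{(3)})S^2(c^{(2)}u^{(2)})=c1^{(1)}u^{(1)}\otimes S^2(1^{(2)}u^{(2)})=cu^{(1)}\otimes S^2(u^{(2)}).$$

Apply this to $u=b_ia$, and use $\sum_ib_i\otimes\beta_i(v\,\cdot)=\sum_ivb_i\otimes\beta_i$ to move the factor $S(c^{(3)})$ in front of $b_i$. With (1.4) we obtain

$$cP(a)=\sum_i(\Pi^L(c)b_ia)^{(1)}\,\beta_i\big(S^2((\Pi^L(c)b_ia)^{(2)})\big)=\Pi^L(c)P(a).$$

So $P(a)\in I^L$. Next, $\sum_{i,j}b_ib_j\,\beta_i(v)\beta_j(w)=\sum_hb_h\,\beta_h(vw)$ for all $v,w\in A$. Writing $u_h=b_ha$ and using (1.6),

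$$\begin{aligned}\sum_j(\beta_j\circ S)\rightharpoonup P(b_ja)&=\sum_hu_h^{(1)}\beta_h\big(S^2(u_h^{(3)})S(u_h^{(2)})\big)=\sum_hu_h^{(1)}\beta_h\big(S(\Pi^L(u_h^{(2)}))\big)\\&=\sum_h1^{(1)}b_ha\,\beta_h(S(1^{(2)}))=1^{(1)}S(1^{(2)})a=a.\qquad∎\end{aligned}$$

**Lemma 3.2.** *In a WHA, every endomorphism $f$ of the right $A^R$-module $I^L$ is right multiplication by an element of $A^L$.*

*Proof.* For $l\in I^L$ and $c\in A$, (1.6), (1.3) and (1.4) give

$$l^{(1)}\otimes cl^{(2)}=S(c^{(1)})c^{(2)}l^{(1)}\otimes c^{(3)}l^{(2)}=S(c^{(1)})\Pi^L(c^{(2)})l^{(1)}\otimes l^{(2)}=S(c)l^{(1)}\otimes l^{(2)}.$$

Let $m\in I^L$ and $r=S^{-1}(m)$. Then $ra=r\Pi^R(a)$ for all $a$, as one sees by applying $S$. Taking $c=r$ and using (1.7),

$$ml^{(1)}\otimes l^{(2)}=l1^{(1)}\otimes r\Pi^R(1^{(2)}).$$

Since $1^{(1)}\in A^R$, comparing this identity for $l$ and for $f(l)$ shows that

$$mf(l)^{(1)}\otimes f(l)^{(2)}=f(ml^{(1)})\otimes l^{(2)}.\tag{3.1}$$

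By Lemma 3.1 we can write $1=\sum_j\varphi_j\rightharpoonup l_j$ with $l_j\in I^L$. Put $z=\sum_j\varphi_j\rightharpoonup f(l_j)$. In (3.1) take $l=l_j$, let $\varphi_j\rightharpoonup$ act on the second factor, and sum over $j$. The result is

$$mz^{(1)}\otimes z^{(2)}=f(m1^{(1)})\otimes1^{(2)}=f(m)1^{(1)}\otimes1^{(2)}.$$

Therefore $m\Pi^L(z)=mz^{(1)}S(z^{(2)})=f(m)1^{(1)}S(1^{(2)})=f(m)$. ∎

**Theorem 3.3.** *For a WBA $A$ the following are equivalent:*

i) *$A$ has a non-degenerate left integral;*

ii) *$A$ is a WHA and a Frobenius algebra;*

iii) *$A$ is a WHA and $\dim I^L=\dim A^L$.*

*Proof.* i) ⇒ ii) is Theorem 2.1.

ii) ⇒ iii). By (1.5), $K=\operatorname{Ker}\Pi^L=\{b\mid\varepsilon(Ab)=0\}$ is a left ideal, and by definition $I^L=\{l\mid Kl=0\}$. If $\varphi$ is a Frobenius functional, it follows that $I^L=\{l\mid\varphi(Kl)=0\}$. This space has dimension $\dim A-\dim K=\dim A^L$.

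iii) ⇒ i). Write $A^R\simeq\prod_iM_{n_i}(D_i)$ with division algebras $D_i$ of dimension $d_i$. Let $m_i$ be the multiplicity of the $i$-th simple right $A^R$-module in $I^L$. By Lemma 3.2,

$$\sum_id_i(m_i-n_i)^2=\dim\operatorname{End}_{A^R}I^L-2\dim I^L+\dim A^R\le2(\dim A^L-\dim I^L)=0.$$

Hence $m_i=n_i$ for all $i$, and $I^L=lA^R$ for some $l\in I^L$. By (1.4), $\varphi\rightharpoonup(ly)=\varphi(\cdot\,y)\rightharpoonup l$ for $y\in A^R$. Thus $\hat A\rightharpoonup l=\hat A\rightharpoonup I^L=A$, and $l$ is non-degenerate. ∎

**Corollary 3.4.** *Let $A$ be a WBA for which $A^L$ is a product of $n\times n$ matrix algebras over division algebras, with a common $n$. Then $A$ is a WHA iff it has a non-degenerate left integral. This applies in particular when $A^L$ is commutative.*

*Proof.* Sufficiency is Theorem 2.1. If $A$ is a WHA, keep the notation above, so that $n_i=n$ for all $i$. Since $A^L$ commutes with $A^R$, Lemma 3.2 makes $\operatorname{End}_{A^R}I^L\simeq\prod_iM_{m_i}(D_i)$ a quotient of $(A^L)^{op}$. Hence each $m_i$ is $0$ or $n$. So $I^L$ is a cyclic $A^R$-module, and we conclude as before. ∎

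## 4. One-sided antipodes

For a bialgebra the next statement is immediate, because a one-sided inverse in a finite dimensional algebra is two-sided. For a WBA we use a trace argument familiar from the study of positive commutators [3], applied to the canonical map of [9].

**Proposition 4.1.** *A WBA admitting a linear map $T$ with $\mathrm{id}*T=\Pi^L$ is a WHA.*

*Proof.* By Lemma 1.1 we must solve the linear equation $T'*\mathrm{id}=\Pi^R$, so we may assume that $k$ is algebraically closed.

Put $R=A^R$. Let $U$ be $A$ as an $R$-bimodule under multiplication, and let $V$ be $A$ with the actions $y\cdot v\cdot y'=y\sigma(y')v$. By (1.4) and (1.8),

$$\gamma\colon U\otimes_RV\to V\otimes_RU,\qquad a\otimes v\mapsto a^{(2)}v\otimes a^{(1)},$$

is a well defined bimodule map. It is surjective, since by (1.6)

$$\gamma(a^{(1)}\otimes T(a^{(2)})v)=1^{(2)}v\otimes1^{(1)}a=\sigma(1^{(1)})1^{(2)}v\otimes a=v\otimes a.$$

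If $\gamma$ is also injective, this formula gives $a^{(1)}\otimes T(a^{(2)})a^{(3)}=a\otimes1$ in $U\otimes_RV$. Applying $a\otimes v\mapsto\Pi^R(a)v$ then shows that $T'=\Pi^R*T$ is a solution. It remains to compare dimensions.

Write $R\simeq\prod_iM_{n_i}(k)$ with primitive central idempotents $p_i$, and put $q_i=\sigma(p_i)$. To a bimodule $M$ attach the matrix $[M]_{ij}=\dim(p_iMp_j)/(n_in_j)$, so that $[M\otimes_RN]=[M][N]$. Let $X=[V]$ and $Y=[U]$. Surjectivity of $\gamma$ implies that $D=YX-XY$ has non-negative entries, and we have to show that $D=0$.

We claim that the zero entries of $X$ and of $Y$ are placed symmetrically. By (1.8) and centrality,

$$p_ia^{(1)}\otimes a^{(2)}=a^{(1)}\otimes q_ia^{(2)},\qquad a^{(1)}p_i\otimes a^{(2)}=a^{(1)}\otimes a^{(2)}q_i.\tag{4.1}$$

If $X_{ji}=0$, then $p_jq_i=0$. Since $q_j=(\mathrm{id}*T)(p_j)=1^{(1)}T(p_j1^{(2)})$, we get $p_iq_j=1^{(1)}T(p_jq_i1^{(2)})=0$. So $X_{ij}=0$.

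If $Y_{ji}=0$, then $p_jAp_i=0$, and $q_jaq_i=\varepsilon(p_ja^{(1)}p_i)a^{(2)}=0$ for all $a$. Let $c=q_ibq_j$ with $b\in A$. Then $\Pi^L(c)=q_ib^{(1)}q_jT(b^{(2)})$. As $q_i$ is central in $A^L$, we have $\Pi^L(c)=\Pi^L(c)q_i\in Aq_jAq_i=0$, and so $\varepsilon(c)=0$. Hence $p_iap_j=a^{(1)}\varepsilon(q_ia^{(2)}q_j)=0$ for all $a$, that is $Y_{ij}=0$. The claim is proved.

Now let $Z=X+Y$. Then $D=ZX-XZ$, so

$$\sum_{i,j}(Z^2)_{ji}D_{ij}=\operatorname{tr}(Z^2D)=0.$$

All terms are non-negative. If $D_{ij}>0$, then $(YX)_{ij}>0$, so the claim gives $(Z^2)_{ji}\ge(XY)_{ji}>0$, a contradiction. Thus $D=0$. ∎

**Theorem 4.2.** *A WBA is a WHA iff its left integrals are jointly non-degenerate. It even suffices that $1\in\hat A\rightharpoonup I^L$.*

*Proof.* Necessity is Lemma 3.1. For sufficiency, let $1=\sum_j\lambda_j\rightharpoonup l_j$ with $l_j\in I^L$, and put $T(a)=\sum_jl_j^{(1)}\lambda_j(al_j^{(2)})$. The computation (2.1) gives $\mathrm{id}*T=\Pi^L$, and Proposition 4.1 applies. ∎

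## Appendix A

Here we construct a WHA of dimension 81 with no non-degenerate left integral. It is modelled on the smallest example of [4], which was obtained there by Tannakian reconstruction.

Let $\operatorname{char}k\ne2$, and let $H$ be Sweedler's four dimensional Hopf algebra:

$$g^2=1,\quad x^2=0,\quad xg=-gx,\quad\Delta(g)=g\otimes g,\quad\Delta(x)=x\otimes1+g\otimes x.$$

With $\pi_\pm=(1\pm g)/2$ we have $\pi_\pm H\pi_\pm=k\pi_\pm$ and $\pi_\mp H\pi_\pm=kx\pi_\pm$. All indices below run over $\{1,2,3\}$. Give them the signs $\zeta=(1,-1,-1)$ and the weights $w=(1,\frac12,\frac12)$, and put $\pi_{ab}=(1+\zeta_a\zeta_bg)/2$. The weights of each sign add up to 1, so

$$\sum_qw_q\pi_{cq}=1,\qquad\sum_qw_q\,\pi_{cq}\otimes\pi_{qd}=\Delta(\pi_{cd}).\tag{A.1}$$

Let $A$ be the algebra of $9\times9$ matrices, indexed by pairs, whose $(ab,cd)$ entry lies in $\pi_{ab}H\pi_{cd}$. Let $[h]^{ab}_{cd}$ be the matrix with entry $\pi_{ab}h\pi_{cd}$ in that place and zeros elsewhere. Then $1=\sum_{a,b}[1]^{ab}_{ab}$ and $[h]^{ab}_{cd}[h']^{cd}_{ef}=[h\pi_{cd}h']^{ab}_{ef}$. Define

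$$\Delta[h]^{ab}_{cd}=\sum_{p,q}w_q\,[h^{(1)}]^{ap}_{cq}\otimes[h^{(2)}]^{pb}_{qd},\qquad\varepsilon[h]^{ab}_{cd}=\frac{\delta_{ab}\delta_{cd}\,\varepsilon(h)}{w_c},\qquad T[h]^{ab}_{cd}=\frac{w_b}{w_d}[S(h)]^{dc}_{ba}.$$

The right hand sides depend only on $\pi_{ab}h\pi_{cd}$, so these maps are well defined. Coassociativity and the counit laws are immediate. The second identity in (A.1) shows that $\Delta$ is multiplicative.

For (1.1), take the elements $[h]^{ab}_{cd}$, $[h']^{c'd'}_{ef}$ and $[h'']^{e'f'}_{mn}$. All three expressions vanish unless $a=b$, $(c,d)=(c',d')$, $(e,f)=(e',f')$ and $m=n$. In that case only the term $(p,q)=(d,e)$, respectively $(c,f)$, of the coproduct contributes, and all three equal $\varepsilon(h\pi_{cd}h'\pi_{ef}h'')/w_m$.

For (1.2), note that $[1]^{ap}_{aq}=0$ unless $\zeta_p=\zeta_q$. All three expressions then equal

$$\sum w_qw_s\,[1]^{ap}_{aq}\otimes[1]^{pr}_{qs}\otimes[1]^{rb}_{sb}.$$

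Finally, the first identity in (A.1) gives

$$(\mathrm{id}*T)[h]^{ab}_{cd}=\delta_{cd}\frac{w_b}{w_c}\varepsilon(h)\sum_p[1]^{ap}_{bp}=\Pi^L[h]^{ab}_{cd},$$

$$(T*\mathrm{id})[h]^{ab}_{cd}=\delta_{ab}\,\varepsilon(h)\sum_q[1]^{qc}_{qd}=\Pi^R[h]^{ab}_{cd}.$$

By Lemma 1.1, $A$ is a WHA. Its left subalgebra is $A^L\simeq k\times M_2(k)$.

Five pairs $ab$ have $\pi_{ab}=\pi_+$, and four have $\pi_{ab}=\pi_-$. Let $E$ be the sum of the five corresponding idempotents $[1]^{ab}_{ab}$, and let $F=1-E$. Then $\dim FAE=20$ and $\dim FAF=16$. Since $x^2=0$, we have $EAF\cdot FAE=0=FAE\cdot EAF$.

For $v\in FAE$ and $u\in A$ it follows that $uv=FuFv$. So for any $\varphi\in\hat A$, the requirement $\varphi(Av)=0$ imposes at most 16 linear conditions on a space of dimension 20, and it has a solution $v\neq0$. Thus $A$ is not Frobenius. By Theorem 2.1, **$A$ is a WHA without a non-degenerate left integral.**

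The gap in [11] was first noticed by Böhm, as reported in [4], and the example shows where the argument fails. Here $A^L\cap\operatorname{Center}A=k$, so [11, Lemma 2.6 i)] would force every non-zero $A$-module to have dimension at least $\dim A^L=5$. But $u\mapsto FuF\in M_4(k)$ is a representation of dimension 4. The faulty step is [11, (2.29)]. It counts the dimension of $\{\sum_if_i\otimes e_im\mid m\in M\}$ as $\sum_i\dim e_iM$, although the same $m$ occurs in every term.
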